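\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}

\title{Global conformal mechanics in any number of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformally invariant Hamiltonian systems are classified without assuming that the group acts transitively; the only requirement is that the three generators have no common zero. The classification gives a necessary and sufficient condition for a conformal mechanics with compact angular energy shells to admit globally defined dynamics and symmetry. The condition is solved for all potentials of degree $-2$ which are smooth away from the center. In Euclidean space of dimension $d\geq2$ the motion can be completed if and only if the potential is strictly positive or identically zero. In all other cases there is no complete extension, even a Lipschitz one that ignores the symplectic structure and the symmetry.
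\end{abstract}

\section{Introduction}

The conformal mechanics of Ref.~\cite{dff} describes a particle on a half-line in the inverse square potential. For attractive coupling the particle reaches the center in finite time. It was shown in Refs.~\cite{ag}, \cite{gon} that this singularity can be removed. The phase spaces on which $SL(2,\R)$ acts transitively are described by coadjoint orbits, and on each orbit both the motion and the conformal transformations are smooth. Transitivity leaves room for one degree of freedom only. The authors of Ref.~\cite{ag} suggested that a similar modification should be relevant in more dimensions.

The multidimensional models split into a radial and an angular part \cite{hkln}, but this splitting stops at the center. General theory does not settle what happens there. An action of a Lie algebra can always be completed to a group action, but the resulting space need not be Hausdorff \cite{palais}, \cite{km}. In celestial mechanics collisions are treated by block regularization \cite{easton}. McGehee \cite{mcg} showed that for the attractive central potentials $-r^{-\alpha}$ in the plane it is possible only if $\alpha=2(1-1/j)$ with integer $j$, which excludes $\alpha=2$. For these exponents Knauf \cite{knauf} constructed complete symplectic extensions in any dimension. More recently, the blow-up of collisions was examined from the symplectic point of view in Ref.~\cite{stoica}; for $\alpha=2$ it gives a boundary on which the symplectic form is singular. The existence of a global conformal action was decided for a particular relativistic model in Ref.~\cite{oj}. To our knowledge, no criterion has been given which covers arbitrary angular dependence.

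Here we obtain three results. First, we classify all conformal phase spaces on which the generators have no common zero (Theorem 1). Second, we show that the completions of a given model with compact angular energy shells correspond one-to-one to the extensions of its scattering map (Theorem 2). Third, we determine when a completion exists for a particle on a cone, with any smooth potential of degree $-2$ (Theorem 3). This is the main result. It allows potentials which change sign or have arbitrarily degenerate zeros, and it shows that five natural notions of regularity, or criteria for it, coincide.

The idea behind Theorem 1 is known in other settings. One restricts a Hamiltonian space to a slice transverse to the orbits and recovers it by induction \cite{gs}; in general form this is the Morita invariance of Hamiltonian spaces \cite{xu}. Our slices are real versions of Kostant's \cite{kostant}, and their stabilizers form the universal centralizer (see Ref.~\cite{bal} for complex groups). We give the construction in full because the applications depend on its explicit form. The role of geodesics of length $\pi$ on the base of a cone is familiar from diffraction theory \cite{mw}, \cite{gw}.

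Sec.~2 introduces the models and their scattering map. The facts we need about the conformal group are collected in Sec.~3. The classification is derived in Sec.~4 and applied to completions in Sec.~5. Sec.~6 deals with the falling on the center, and Sec.~7 contains the conclusions.

All manifolds are smooth, Hausdorff and without boundary. The mass is set to one. Hamiltonian vector fields are defined by $\iota_{X_F}\omega=dF$, so that $X_Ff=\{f,F\}$.

\section{Conformal mechanics with angular variables}

Let $(N,\omega_N)$ be a symplectic manifold and $C$ a smooth function on $N$ whose Hamiltonian flow $\varphi^s$ is complete. Following Ref.~\cite{hkln}, consider the phase space
\begin{equation}\label{M}
M=\{(r,p,u):\ r>0,\ p\in\R,\ u\in N\},\qquad \omega=dr\wedge dp+\omega_N,
\end{equation}
with the generators
\begin{equation}\label{gen}
H=\frac{p^2}{2}+\frac{C(u)}{2r^2},\qquad D=-\frac{rp}{2},\qquad K=\frac{r^2}{2}.
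\end{equation}
They satisfy
\begin{equation}\label{alg}
\{D,H\}=-H,\quad \{D,K\}=K,\quad \{K,H\}=-2D,\quad 4(HK-D^2)=C.
\end{equation}
If $N$ is a point, $C$ is the coupling constant of Refs.~\cite{dff}, \cite{gon}. We write $N^>$ and $N^<$ for the subsets $C>0$ and $C<0$ of $N$.

The equations of motion give
\begin{equation}\label{motion}
r^2(t)=2K-4Dt+2Ht^2,\qquad \dot u=\frac{X_C}{2r^2},
\end{equation}
with $H,D,K$ evaluated at $t=0$. For $C\leq0$ the radius vanishes at some finite time, past or future, unless $H=D=0$. For $C>0$ it never vanishes, and $\int_{-\infty}^\infty dt/2r^2=\pi/2\sqrt C$. The total change of the angular variables is therefore given by the \emph{scattering map}
\begin{equation}\label{S}
S:N^>\to N^>,\qquad S(u)=\varphi^{\pi/(2\sqrt{C(u)})}(u).
\end{equation}
This is the time $\pi$ flow of $\sqrt C$. It is canonical and commutes with $\varphi^s$.

We also need the passage through the region $r\leq1$ at energy $H=1/2$. For $0<C<1$ one has $r^2=C+t^2$, with $t$ counted from the closest approach. Integrating the second eq.~(\ref{motion}) over $|t|\leq\sqrt{1-C}$, we find that after the time $2\sqrt{1-C}$
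\begin{equation}\label{pass}
(1,-\sqrt{1-C},u)\longmapsto(1,\sqrt{1-C},T(u)),
\end{equation}
where
\begin{equation}\label{T}
T(u)=\varphi^{-\beta(C(u))}(S(u)),\qquad \beta(c)=\frac{\arcsin\sqrt c}{\sqrt c}.
\end{equation}
The function $\beta$ extends analytically to all $c<1$. Block regularization asks whether $T$ can be extended to the trajectories which hit the center.

\section{The conformal group and its orbits}

Let $G$ be the universal covering group of $SL(2,\R)$ and $\mathfrak g$ its Lie algebra. The generators $H,D,K$ correspond to
\begin{equation}
e_H=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
e_D=\frac12\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
e_K=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
\end{equation}
Put $a(c)=e_H+c\,e_K$. The center of $G$ is generated by $z=\exp(\pi a(1))$, and $SL(2,\R)=G/\langle z^2\rangle$. For $c>0$ the matrix $a(c)$ is conjugate to $\sqrt c\,a(1)$, so
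\begin{equation}\label{rel}
\exp\big(\pi a(c)/\sqrt c\big)=z\qquad(c>0).
\end{equation}

We use $(H,D,K)$ as coordinates on $\mathfrak g^*$ and denote the Casimir function $4(HK-D^2)$ there by $c$. Consider the two lines
\begin{equation}
\xi_\pm(c)=\pm\Big(\frac c2,\,0,\,\frac12\Big),\qquad c\in\R .
\end{equation}
The coadjoint orbit of $\xi_+(c)$ is the upper sheet of a two-sheeted hyperboloid for $c>0$, the forward cone for $c=0$, and a one-sheeted hyperboloid for $c<0$. The points $\xi_-(c)$ give the lower sheets, the backward cone and the same one-sheeted hyperboloids. The maps $(g,c)\mapsto g\xi_\pm(c)$ are submersions. Their images $O_\pm$ are open and satisfy
\begin{equation}
O_+\cup O_-=\mathfrak g^*\setminus\{0\},\qquad O_+\cap O_-=\{c<0\}.
\end{equation}

The trace form identifies $\xi_\pm(c)$ with $\mp a(c)/2$. The matrices of $SL(2,\R)$ commuting with $a(c)$ are $x+y\,a(c)$ with $x^2+cy^2=1$, that is, $\pm\exp(ta(c))$. Hence the stabilizer of $\xi_\pm(c)$ in $G$ is the abelian group
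\begin{equation}\label{stab}
G_c=\{z^j\exp(ta(c)):\ j\in\mathbb Z,\ t\in\R\}.
\end{equation}
For $c\leq0$ the pair $(j,t)$ is unique. For $c>0$ all relations follow from eq.~(\ref{rel}).

The set $J=\{(g,c):g\in G_c\}$ is the preimage of a line under one of the above submersions, so it is a two-dimensional submanifold of $G\times\R$. For each $j$ the map $(t,c)\mapsto(z^j\exp(ta(c)),c)$ is an immersion into $J$, hence a local diffeomorphism. Thus any smooth family of elements of the stabilizers has locally the form (\ref{stab}), with $j$ constant and $t$ smooth.

Finally, for $c<0$ put $w(c)=\exp\big(\pi a(-c)/2\sqrt{-c}\big)$. Its image in $SL(2,\R)$ is $a(-c)/\sqrt{-c}$, which anticommutes with $a(c)$. Therefore
\begin{equation}\label{w}
\mathrm{Ad}_{w(c)}a(c)=-a(c),\qquad w(c)\,\xi_+(c)=\xi_-(c).
\end{equation}

\section{The geometry of nontransitive conformal dynamics}

By a \emph{conformal phase space} we mean a symplectic manifold $(P,\omega)$ with a Hamiltonian action of $G$ and equivariant moment map $\mu=(H,D,K)$. In this section we assume that $\mu$ vanishes nowhere; in the transitive case this excludes only the trivial orbit. We put $C=4(HK-D^2)$.

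Define
\begin{equation}
N_\pm=\{D=0,\ K=\pm\tfrac12\}\subset P.
\end{equation}
Since $\{D,K\}=K\neq0$ there, these are symplectic submanifolds, possibly empty, with forms $\omega_\pm$. On $N_\pm$ we have $\mu=\xi_\pm(C)$ and
\[
X_C=4(KX_H+HX_K-2DX_D)=\pm2(X_H+CX_K).
\]
So $X_C$ is tangent to $N_\pm$, and its flow $\varphi^s(u)=\exp(\pm2s\,a(C))\cdot u$ is complete. The central element $z$ restricts to a canonical transformation $Z$ of $N_\pm$ which preserves $C$. The stabilizer $G_c$ then acts on the level $C=c$ of $N_\pm$ by
\begin{equation}\label{act}
z^j\exp(ta(c))\cdot u=Z^j\varphi^{\pm t/2}(u).
\end{equation}
By eq.~(\ref{rel}),
\begin{equation}\label{ZS}
Z=\varphi^{\pm\pi/(2\sqrt C)}\qquad\text{on }N_\pm^> .
\end{equation}

Next we compute the pullback $\Omega_\pm$ of $\omega$ under the map $(g,u)\mapsto g\cdot u$ from $G\times N_\pm$ to $P$. Take tangent vectors $(e,v)$, $(e',v')$ at $(1,u)$ and write $\xi'_\pm=d\xi_\pm/dc$. The definition of the moment map gives
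\begin{align}
\Omega_\pm\big((e,v),(e',v')\big)={}&\langle\xi_\pm,[e,e']\rangle+\langle\xi_\pm',e\rangle\,dC(v')\nonumber\\
&-\langle\xi_\pm',e'\rangle\,dC(v)+\omega_\pm(v,v').\label{Om1}
\end{align}
By left invariance this is equivalent to
\begin{equation}\label{Om}
\Omega_\pm=\omega_\pm-d\langle\xi_\pm(C),g^{-1}dg\rangle .
\end{equation}
By eq.~(\ref{w}), the formula $\theta(u)=w(C(u))\cdot u$ defines a diffeomorphism $\theta:N_+^<\to N_-^<$. It preserves $C$ and commutes with $Z$. It is canonical by eq.~(\ref{Om}), because $\langle\xi_+(C),w^{-1}dw\rangle$ is a one-form in the single variable $C$, hence closed.

We have thus assigned to $P$ the following \emph{angular data}:
\begin{itemize}
\item[(i)] two symplectic manifolds $N_\pm$, each with a function $C$ whose flow is complete;
\item[(ii)] a canonical transformation $Z$ of each of them which preserves $C$ and obeys eq.~(\ref{ZS});
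\item[(iii)] a canonical diffeomorphism $\theta:N_+^<\to N_-^<$ which preserves $C$ and commutes with $Z$.
\end{itemize}

Let us show that any such data come from a conformal phase space. The maps $Z$ and $\theta$ commute with $\varphi^s$, since they are canonical and preserve $C$. By (ii), eq.~(\ref{act}) defines an action of $G_c$ on the level $C=c$. Let $P_\pm$ be the set of classes $[g,u]$ of pairs in $G\times N_\pm$ under the identification
\[
(gh,u)\sim(g,h\cdot u),\qquad h\in G_{C(u)}.
\]
Let $G$ act on the first entry, and put $\mu[g,u]=g\xi_\pm(C(u))\in O_\pm$.

Every point of $O_\pm$ has a neighborhood $O$ with a smooth map $\sigma:O\to G$ such that $\sigma(\eta)\xi_\pm(c(\eta))=\eta$. The map $(\eta,u)\mapsto[\sigma(\eta),u]$ identifies $\mu^{-1}(O)$ with
\begin{equation}\label{chart}
\{(\eta,u)\in O\times N_\pm:\ c(\eta)=C(u)\}.
\end{equation}
This is a manifold, because $dc\neq0$ on $O$. Two choices of $\sigma$ differ by a smooth family of elements of the stabilizers. By Sec.~3 and eq.~(\ref{act}) the transition map is locally $(\eta,u)\mapsto(\eta,Z^j\varphi^{\pm t(\eta)/2}u)$, which is smooth. For the same reason the projection $G\times N_\pm\to P_\pm$ is smooth. It is a submersion, since $\sigma$ may be given any admissible value at a chosen point.

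Now define $\Omega_\pm$ by eq.~(\ref{Om}), and let $(e,v)$ belong to its kernel. Taking $e'=0$ in eq.~(\ref{Om1}) gives $v=-\langle\xi'_\pm,e\rangle X_C$, so $dC(v)=0$. Taking $v'=0$ then shows that $e$ is a multiple of $a(C)$. Since $\langle\xi_\pm',a\rangle=\pm1/2$, the kernel is spanned by $(a(C),\mp X_C/2)$. This is exactly the direction of the fibers of the projection. The closed form $\Omega_\pm$ is invariant under the flow of this vector field and under $(g,u)\mapsto(gz^{-1},Zu)$. Together these maps are transitive on the fibers, so $\Omega_\pm$ descends to a symplectic form on $P_\pm$. By eq.~(\ref{Om}) the action of $G$ is Hamiltonian with moment map $\mu$.

It remains to glue the parts $C<0$ of $P_-$ and $P_+$ by
\[
[g,\theta(u)]\longleftrightarrow[g\,w(C(u)),u].
\]
This is well defined by eqs.~(\ref{w}), (\ref{act}) and (iii). It is equivariant and preserves $\mu$. It is canonical, because the two forms $\langle\xi_\pm(C),g^{-1}dg\rangle$ correspond to each other up to the closed form $\langle\xi_+(C),w^{-1}dw\rangle$. The glued space is Hausdorff: points with different values of $\mu$ are separated by $\mu$, and points with the same value lie in one open set of the form (\ref{chart}).

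The angular data of the space just constructed are the given ones. Conversely, if the data come from a space $P$, then $[g,u]\mapsto g\cdot u$ is an equivariant bijection onto $P$. It is canonical by eq.~(\ref{Om}), hence a diffeomorphism. Finally, $z^2[g,u]=[g,Z^2u]$. We have proved the following.

\begin{theorem}
Conformal phase spaces with nowhere vanishing moment map are in one-to-one correspondence, up to isomorphism, with angular data (i)--(iii). The action descends to $SL(2,\R)$ if and only if $Z^2=1$.
\end{theorem}

The orbits listed in Refs.~\cite{ag}, \cite{gon} are the simplest case. A single point in $N_+$ or $N_-$ with $C\geq0$ gives a sheet of the two-sheeted hyperboloid or a cone. One point in each, with the same $C<0$, gives the one-sheeted hyperboloid. Two points of $N_+$ with $C=0$, exchanged by $Z$, give the punctured phase plane of the free particle, which covers the forward cone twice.

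\section{The global action of the conformal group}

Let $B\subset G$ be the subgroup generated by $e_D$ and $e_K$. Its elements can be identified with the matrices
\[
b(r,p)=\begin{pmatrix}r&0\\p&1/r\end{pmatrix},\qquad r>0 .
\]
The point $b(r,p)\xi_+(c)$ has $K=r^2/2$ and $D=-rp/2$. Moreover,
\[
-d\langle\xi_+(c),b^{-1}db\rangle=\tfrac12\,d(r\,dp-p\,dr)=dr\wedge dp .
\]
Hence $(r,p,u)\mapsto b(r,p)\cdot u$ identifies the region $K>0$ of any conformal phase space with the model (\ref{M}), (\ref{gen}) built on $N_+$.

By a \emph{completion} of $M$ we mean a conformal phase space $P$ which contains $M$ as an open subset, induces on it the given $\omega,H,D,K$, and satisfies $P=G\cdot M$. The last condition only discards points that cannot be reached from $M$. On $P$ the motion and all conformal transformations are smooth and globally defined.

Suppose that $S$ extends to a canonical transformation $Z$ of $N$ which preserves $C$. Then $N_+=N$, $N_-=N^<$, $\theta=\mathrm{id}$ are angular data, and Theorem 1 gives a completion.

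For the converse, assume that $N$ is connected, $N^>$ is not empty, and $C$ is proper (preimages of compact sets are compact). Let $P$ be a completion. Since $P=G\cdot M$, its moment map takes values in $O_+$ and so vanishes nowhere. Identify $N$ with $\{r=1,\,p=0\}=M\cap N_+$, an open subset of $N_+$. It is also closed. Indeed, if a sequence in $N$ converges in $N_+$, then $C$ is bounded on it, so a subsequence converges in $N$. Thus $N$ is a component of $N_+$.

By eq.~(\ref{ZS}), $Z$ maps $N^>$ into itself, and therefore it maps $N$ onto $N$. The flows of $D$ and $K$ are complete in $M$, so $M=B\cdot N$ and $P=G\cdot N$. If $u\in N$ and $g\cdot u\in N_+$, then $g\in G_{C(u)}$, and $g\cdot u\in N$ by eq.~(\ref{act}). Hence $N_+=N$. Also $N_-=\theta(N^<)$, because $\mu(P)\subset O_+$. The angular data of $P$ are thus fixed by $Z$, and we arrive at the following criterion.

\begin{theorem}
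If the scattering map $S$ extends to a canonical transformation $Z$ of $N$ preserving $C$, then $M$ has a completion. If $N$ is connected, $C$ is proper and $N^>\neq\emptyset$, every completion arises in this way. The completions, up to isomorphisms which are the identity on $M$, then correspond one-to-one to the extensions $Z$.
\end{theorem}

Two consequences are worth noting. First, delete the level $C=0$ and take $Z=S$ on $N^>$, $Z=\mathrm{id}$ on $N^<$. We see that \emph{in every model (\ref{M}), (\ref{gen}) the part $C\neq0$ has a completion}. In particular, all trajectories with $C<0$ can be continued through the center, in any dimension. This is the multidimensional counterpart of the one-sheeted hyperboloid. Any obstruction must come from the level $C=0$.

Second, a change of sign of $C$ is not by itself an obstruction. Let $N$ be the phase space of a unit charge in a unit magnetic field on a closed surface of curvature $-1$. Let $v$ be its speed, and put $C=4(1-v^2)$. For $0<v<1$ the trajectories have geodesic curvature $1/v$, so they are circles of length $2\pi v/\sqrt{1-v^2}$ \cite{arnold}. Since $X_C=-8X_{v^2/2}$, the period of $\varphi^s$ is $\pi/(4\sqrt{1-v^2})=\pi/2\sqrt C$. Hence $S=\mathrm{id}$ and a completion exists, although $C$ is proper and changes sign at a regular level. Any negative result must therefore use the form of the angular Hamiltonian.

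\section{Falling on the center}

Let $Q$ be a connected Riemannian manifold of dimension $n\geq1$. Let $W$ be a smooth function on $Q$ such that all sets $\{W\leq\mathrm{const}\}$ are compact. We take
\begin{equation}\label{nat}
N=T^*Q,\qquad C(q,k)=|k|^2+W(q),\qquad \omega_N=-d\lambda,\quad \lambda=k\,dq .
\end{equation}
Then $M$ describes a particle on the cone over $Q$ in the potential $W(q)/2r^2$. The choice $Q=S^{d-1}$ gives all smooth potentials of degree $-2$ on $\R^d\setminus\{0\}$. Noncompact $Q$ allows for repulsive singular walls, as in the Calogero model. The function $C$ is proper, and Theorem 2 applies.

Fix a Riemannian metric on $N$ and put $U=\{0<C<1/2\}$. The closure of $U$ is compact, so the choice of metric does not matter. Consider the following properties.
\begin{itemize}
\item[(a)] $M$ has a completion.
\item[(b)] $M$ is an open subset of a manifold with a locally Lipschitz flow $\Phi^t$, defined for all $t$, which extends the time evolution.
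\item[(c)] The map $T$ extends to a locally Lipschitz map from $\{C<1\}$ to $N$.
\item[(d)] The map $S$ is Lipschitz on $U$.
\item[(e)] Either $W>0$ everywhere, or $W\equiv0$ and for each $q\in Q$ all geodesics of length $\pi$ starting at $q$ end at the same point.
\end{itemize}
In (b) and (c) nothing is required of the symplectic form or of $D$ and $K$. We shall show that all five properties are equivalent.

Clearly (a) implies (b). It implies (c) by Theorem 2, since we may replace $S$ by $Z$ in eq.~(\ref{T}). By the same equation (c) implies (d).

Assume (b). The map $u\mapsto\Phi^{2\sqrt{1-C}}(1,-\sqrt{1-C},u)$ is locally Lipschitz on $\{C<1\}$. By eq.~(\ref{pass}) it sends $U$ into a compact subset of $M$. This subset is closed in the extended manifold, which is Hausdorff, so the closure of $U$ is also sent into $M$. Hence $T$ is Lipschitz on $U$, and (d) follows.

Assume (e). If $W>0$, then $N^>=N$ and we take $Z=S$. If $W\equiv0$, let $\zeta(q)$ be the common endpoint of the geodesics. The map $\zeta$ is smooth, as one sees by choosing a local unit vector field, and reversing the geodesics gives $\zeta^2=\mathrm{id}$. The geodesic flow $S$ preserves $\lambda$ and covers $\zeta$, so it coincides with the cotangent lift of $\zeta$ for $k\neq0$. This lift is the required extension $Z$, and $Z^2=1$. In both cases Theorem 2 gives (a).

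The rest of the proof shows that (d) implies (e). From now on we assume (d).

\subsection*{The action integral}

On $N^>$ define
\begin{equation}\label{fh}
f=2\int_0^{\pi/2\sqrt C}W\,ds,\qquad h=2\int_0^{\pi/2\sqrt C}|k|^2\,ds=\pi\sqrt C-f,
\end{equation}
where the integrals are taken along the orbit of $\varphi^s$ starting at the given point. Since $dq/ds=2k$, the function $h$ is the action $\int k\,dq$. For $X=X_{\sqrt C}$ Cartan's formula gives
\[
\mathcal L_X\lambda=d\big(\lambda(X)-\sqrt C\big)=-d\big(W/\sqrt C\big).
\]
Integrating over the time $\pi$, we get
\begin{equation}\label{df}
df=\lambda-S^*\lambda .
\end{equation}

By (d) the differential $dS$ is bounded on $U$. Its inverse is bounded too, because $dS$ is symplectic. Since $dS(X_C)=X_C\circ S$, the norms of $dC$ at $u$ and at $S(u)$ are comparable, uniformly on $U$. Moreover $|\lambda|\leq\mathrm{const}\,|k|\leq\mathrm{const}\,|dC|$ on $U$. Eq.~(\ref{df}) therefore yields a constant $A>0$ such that
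\begin{equation}\label{key}
|df|\leq A\,|dC|\qquad\text{on }U.
\end{equation}

\subsection*{Potentials which take negative values}

Suppose that $W<0$ somewhere. Let $u_0=(q_0,k_0)$ be any point with $C=0$ and $k_0\neq0$. Choose a smooth curve $u_c$, $0\leq c\leq\varepsilon$, starting at $u_0$, with $C(u_c)=c$. By (d) and eq.~(\ref{key}), the functions $S(u_c)$ and $f(u_c)$ are Lipschitz in $c>0$. Hence there are a point $u_1$ and a number $h_0$ such that
\begin{equation}\label{exp}
S(u_c)=u_1+O(c),\qquad h(u_c)=h_0+\pi\sqrt c+O(c).
\end{equation}

Consider first $n\geq2$. The upper limit in eq.~(\ref{fh}) tends to infinity as $c\to0$, while $h$ stays bounded. By Fatou's lemma,
\begin{equation}\label{finite}
\int_0^\infty|k|^2\,ds<\infty
\end{equation}
along the orbit of every such $u_0$. On the other hand, the hypersurface $\{C=0,\ dC\neq0\}$ is invariant and carries the invariant Liouville measure $\delta(C)\,dq\,dk$. Its subset $k=0$ has measure zero, and the total measure is a positive multiple of
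\[
\int_{W<0}(-W)^{(n-2)/2}\,dq .
\]
This number is finite and positive. By the Poincar\'e recurrence theorem, some $u_0$ with $k_0\neq0$ returns arbitrarily close to itself at arbitrarily late times. Each close return adds a fixed positive amount to the integral (\ref{finite}), which is a contradiction.

For $n=1$ the measure may be infinite, and we use the term $\pi\sqrt c$ in eq.~(\ref{exp}) instead. The norms of $dC$ at $u_c$ and $S(u_c)$ are comparable, so $u_1$ is not an equilibrium. Replacing $u_c$ by $\varphi^s(u_c)$ with a suitable small $s$, we may assume that $k\neq0$ at both $u_0$ and $u_1$. Let $q$ be the arclength on the universal cover of $Q$.

For small $c>0$ the trajectory from $u_c$ to $S(u_c)$ begins and ends with $k\neq0$. The zeros of $k(s)$ on it are simple, since it is not an equilibrium. Hence the number $m$ of turning points does not depend on $c$, and their positions $x_1(c),\dots,x_m(c)$ are continuous. From $W(x_i(c))=c$ it follows that $x_i$ is monotone. Its projection to $Q$ is injective and stays in a compact set, so $x_i$ has a finite limit $x_i(0)$. We have $W(x_i(0))=0$, and $0<W\leq c$ between $x_i(0)$ and $x_i(c)$. Let $x_0(c)$ and $x_{m+1}(c)$ be the initial and final positions. They differ by $O(c)$ from their limits, at which $W<0$.

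Let $I_i$, $i=0,\dots,m$, be the closed interval with endpoints $x_i(0)$ and $x_{i+1}(0)$. Passing to the limit $c\to0$ shows that $W\leq0$ on $I_i$. Each $I_i$ also contains a point with $W<0$. For $I_m$ this is $x_{m+1}(0)$. For the others it is $x_0(0)$, because a swing between two turning points covers the whole range of the motion. The short intervals between $x_i(0)$ and $x_i(c)$, $1\leq i\leq m$, have $W>0$, so they are attached to $I_{i-1}$ and $I_i$ from outside. On them $|k|\leq\sqrt c$. Therefore
\[
h(u_c)=\sum_i\int_{I_i}\sqrt{c-W}\,dq+R(c)+O(c),\qquad 0\leq R(c)=o(\sqrt c).
\]

Let $\ell$ be the sum of the measures of the sets $I_i\cap\{W=0\}$. Subtracting the value at $c=0$ and comparing with eq.~(\ref{exp}), we find
\begin{equation}\label{bal}
(\pi-\ell)\sqrt c+O(c)=\sum_i\int_{I_i\cap\{W<0\}}\frac{c\,dq}{\sqrt{c-W}+\sqrt{-W}}+R(c).
\end{equation}
The right-hand side is $o(\sqrt c)$ by dominated convergence, so $\ell=\pi$. Both terms on the right are nonnegative, so each is then $O(c)$. Dividing by $c$ and using monotone convergence, we obtain
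\begin{equation}\label{conv}
\sum_i\int_{I_i\cap\{W<0\}}\frac{dq}{\sqrt{-W}}<\infty .
\end{equation}
Since $\ell>0$, some $I_i$ has a zero of $W$ in its interior. It also contains a point with $W<0$. Hence it has an interior zero $y$ which is an endpoint of an interval on which $W<0$. As $W\leq0$ on $I_i$, we have $W'(y)=0$ and $-W\leq\mathrm{const}\,(q-y)^2$. This contradicts eq.~(\ref{conv}).

We conclude that $W\geq0$ for every $n\geq1$.

\subsection*{Nonnegative potentials with zeros}

Suppose that the compact set $F=\{W=0\}$ is not empty. Now $0\leq f\leq\pi\sqrt C$, so $f$ extends continuously by zero to the level $C=0$. At a critical point of $C$ the orbit is constant and $W=C$, so $f=\pi\sqrt C$ there. We first show that $f\leq AC$ near the level $C=0$. The difficulty is that critical values of $C$ might accumulate at zero.

Choose $\delta\in(0,1/2)$ so that $\chi(c)=\pi\sqrt c-Ac$ is strictly increasing on $[0,\delta]$. For $u$ with $C(u)<\delta$, let $u(\tau)$, $\tau\geq0$, be the trajectory of $-\nabla C$ starting at $u$. Put
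\[
c_\infty(u)=\inf_\tau C(u(\tau)).
\]
As an infimum of continuous functions, $c_\infty$ is upper semicontinuous. The trajectory stays in a compact set and its limit points are critical. Hence $c_\infty(u)$ is a critical value of $C$, and $f(u(\tau))\to\pi\sqrt{c_\infty(u)}$. By eq.~(\ref{key}) the function $f-AC$ does not decrease along the trajectory. (A trajectory which meets $C=0$ is constant.) Thus
\begin{equation}\label{sup}
\chi(c_\infty(u))=\sup_\tau\,(f-AC)(u(\tau)),
\end{equation}
which shows that $c_\infty$ is also lower semicontinuous.

By Sard's theorem the set of critical values contains no interval. So the continuous function $c_\infty$ is locally constant. It vanishes where $C=0$, hence on a neighborhood of that level. By properness this neighborhood contains a set $\{C<\delta'\}$, and there eq.~(\ref{sup}) gives $f\leq AC$. In other words,
\begin{equation}\label{small}
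\int_0^{\pi/2\sqrt c}W\,ds\leq\frac{Ac}{2}
\end{equation}
along every orbit with $C=c\in(0,\delta')$. We apply this estimate twice.

First, the Hessian of $W$ vanishes on $F$. Otherwise it has an eigenvalue $\nu>0$ at some $q_0\in F$, with unit eigenvector $v$. Start the motion from rest at $\exp_{q_0}(\epsilon v)$. Linearizing the flow at $(q_0,0)$, we find that $W/C\to\cos^2(\sqrt{2\nu}\,s)$ as $\epsilon\to0$, uniformly on bounded intervals of $s$. Then eq.~(\ref{small}) bounds the integral of $\cos^2(\sqrt{2\nu}\,s)$ over $[0,\infty)$ by $A/2$, which is impossible. By Taylor's formula and compactness of $F$, it follows that near $F$
\begin{equation}\label{cubic}
W(q)\leq\mathrm{const}\cdot\mathrm{dist}(q,F)^3 .
\end{equation}

Second, start from rest at any point $q$ where $c=W(q)$ is positive and so small that $c<\delta'$ and $\pi/2\sqrt c\geq A$. By eq.~(\ref{small}) the trajectory reaches a point with $W\leq c/2$ at some time $s\leq A$. Its speed is at most $2\sqrt c$, so this point is within distance $2A\sqrt c$ of $q$. Start again from rest at the new point, and repeat. The points obtained either reach $F$ or accumulate at $F$. Summing the geometric series, we get
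\begin{equation}\label{quad}
\mathrm{dist}(q,F)\leq\frac{2A}{1-2^{-1/2}}\sqrt{W(q)} .
\end{equation}
Eqs.~(\ref{cubic}) and (\ref{quad}) force $\mathrm{dist}(q,F)=0$ for all $q$ close enough to $F$. So $F$ is open. Since $Q$ is connected, $W\equiv0$.

\subsection*{Free motion}

Let $W\equiv0$, and let $v,v'$ be unit vectors at $q$, identified with covectors by the metric. For every $\epsilon>0$ the point $S(q,\epsilon v)$ lies over $\exp_q(\pi v)$. The distance between $(q,\epsilon v)$ and $(q,\epsilon v')$ is $O(\epsilon)$. Letting $\epsilon\to0$ in (d) gives $\exp_q(\pi v)=\exp_q(\pi v')$. This completes the proof of (e).

In both cases of (e) the set $N^>$ is dense in $N$, so the extension $Z$ is unique. Altogether we have the following result.

\begin{theorem}
For the models (\ref{nat}) the properties (a)--(e) are equivalent, and the completion is unique when it exists. In particular, let $V$ be a smooth potential on $\R^d\setminus\{0\}$, $d\geq2$, homogeneous of degree $-2$. The motion in $V$ extends to a complete locally Lipschitz flow on a Hausdorff manifold if and only if $V>0$ everywhere or $V\equiv0$.
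\end{theorem}

The last statement follows because all geodesics of length $\pi$ on the unit sphere end at the antipode. It shows, for example, that the fall on a point dipole, $V=\gamma\,x_1/|x|^3$ with $\gamma\neq0$, cannot be removed, however weak the dipole is.

Lipschitz continuity cannot be weakened to continuity in (c) or (d). Let $W\geq0$ have a finite, nonempty set of zeros. The maps $S$ and $T$ preserve the components of $\{C\leq c\}$, and these shrink to points as $c\to0$. So both maps extend continuously to $C=0$, although (e) fails.

Finally, we can decide which group acts. Let $Q$ be compact and $W>0$, and let $q_0$ be a maximum of $W$. At the equilibrium $(q_0,0)$ we have $dS=\exp(s_0L)$, where $s_0=\pi/2\sqrt{W(q_0)}$ and
\[
L=\begin{pmatrix}0&2\\-\mathrm{Hess}\,W&0\end{pmatrix}.
\]
The matrix $L$ is nonzero and has real spectrum, so no nonzero power of $dS$ is the identity. Hence $Z=S$ has infinite order, and the action of $G$ does not descend to $SL(2,\R)$ or to any of its finite coverings. Among the potentials on $\R^d\setminus\{0\}$ considered in Theorem 3, only $V\equiv0$ admits a global action of $SL(2,\R)$ itself.

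\section{Conclusions}

The orbit classification of conformal mechanics extends to any number of degrees of freedom. Away from the common zeros of the generators, a conformal phase space is determined by two angular systems, glued where the Casimir function is negative, together with the action of the center of the group. Where the Casimir function is positive, the generator of the center acts as the scattering map or its inverse. Completing a given model therefore amounts to extending its scattering map.

This explains why the falling on the center is removable in Refs.~\cite{ag}, \cite{gon}. With one degree of freedom the Casimir function is a constant and there is nothing to extend. In more dimensions the trajectories with $C<0$ can still be continued. However, the level $C=0$ is now approached by scattering trajectories, and for a particle in a potential these admit a regular limit only for free motion on a cone whose base refocuses all geodesics at distance $\pi$. In every other case in which the particle can reach the center, no choice of coordinates or enlargement of the phase space yields a complete Lipschitz flow.

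Some questions remain open. Theorem 1 does not describe the neighborhood of points where $H=D=K=0$. Theorem 3 does not cover magnetic fields or angular potentials unbounded from below, such as attractive pair interactions, and we have not characterized merely continuous regularizations.

\end{document}
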